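\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hq}{\hat q}
\newcommand{\FL}{\textup{Fast-Link}}

\title{Provable Recovery of Evolutionary Trees\\ in Subquadratic or Input-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that recovers an evolutionary tree on $n$ taxa from its sequences without forming the distance matrix. In the Jukes-Cantor model, for arbitrary fixed bounds on the mutation probabilities, it uses sequences of length $\ell=\tO(n^\beta)$ and runs in $O(n^{2-c})+\tO(n\ell)$ time. Here $c>0$, and $\beta$ is an explicit exponent that vanishes up to the Kesten-Stigum threshold. Below the threshold for all trees, and above it for almost all trees, polylogarithmic length suffices and the total time is $O(n^{1.582})$. We also prove two lower bounds for the two-state model. Every algorithm must read $\Omega(n^{1+\beta})$ symbols, however long the sequences are, so our running time is optimal up to logarithmic factors when $\beta\ge1$. Moreover, above the threshold, a smaller exponent for shallow trees would give the same exponent for the light bulb problem at every constant correlation.
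\end{abstract}

\section{Introduction}

A method for reconstructing evolutionary trees is judged by the length $\ell$ of the sequences it needs and by the time it takes on $n$ taxa. Cs\H{u}r\"os and Kao \cite{CK} gave a method that needs only polynomial length and takes $O(n^2)$ time once the pairwise distances have been estimated. They raised the question of whether speed must be paid for in accuracy. Their time bound matches the size of the distance matrix. The data, however, consist of $n\ell$ symbols, which can be far fewer than $n^2$, and computing the matrix directly takes $n^2\ell$ steps. This paper studies the cost of the whole task, from sequences to tree.

We present an algorithm, called \FL, for the Jukes-Cantor model on $m$ symbols with edge mutation probabilities in a fixed interval $[f,g]$. Put
\[
\theta=1-\frac{m}{m-1}\,g,\qquad
\beta=\max\Bigl\{0,\;2\log_2\frac1{2\theta^2}\Bigr\}.
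\]
The Kesten-Stigum threshold is $2\theta^2=1$, and $g$ is below it when $2\theta^2>1$. Let $\omega<2.372$ be the exponent of matrix multiplication \cite{omega}, and let $\tO$ hide powers of $\log n$. \FL\ has the following guarantees (Theorem~\ref{tm:main}).
\begin{enumerate}
\item For all $f$ and $g$ and every tree, it uses $\ell=\tO(n^\beta)$ sites and $O(n^{2-c})+\tO(n\ell)$ time, where $c=c(m,f,g)>0$. Thus its time is either truly subquadratic or nearly linear in the size of the input.
\item Below the threshold, it recovers every tree from $O(\log^4n)$ sites in $O(n^{2\omega/3+\gamma})$ time, for any fixed $\gamma>0$. If edge lengths are discretized, $O(\log n)$ sites suffice.
\item For all $g$, the same time and polylogarithmically many sites suffice for trees of depth $O(\log\log n)$. Almost all trees in the uniform and Yule-Harding models have such depth \cite{ESSW1,ESSW2}.
\end{enumerate}

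For $m=2$ we show that each of the two terms in the running time has a cause. Every algorithm must read $\Omega(n^{1+\beta})$ symbols, even if it may choose them adaptively from arbitrarily long sequences (Theorem~\ref{tm:read}). For $\beta\geq1$, and in particular for $g\ge0.203$, this determines the time complexity of the problem up to logarithmic factors. In that range there is no trade-off in the worst case, since one algorithm is nearly optimal in both time and sequence length. The other term is tied to the light bulb problem \cite{LV}, which asks for one correlated pair among many random vectors. We reduce that problem to tree recovery (Theorem~\ref{tm:bulb}). Above the threshold the reduction works for every constant correlation, however small. The best exponent we know of that holds for all constant correlations is $2\omega/3$ \cite{KKK,Alman}; see also \cite{AZ}.

Among earlier algorithms that work for all $g$, those of Erd\H{o}s, Steel, Sz\'ekely, and Warnow \cite{ESSW1,ESSW2} and of Cs\H{u}r\"os and Kao take at least quadratic time. King, Zhang, and Zhou \cite{KZZ} reduced the time to $O(n^2\log\log n/\log n)$ given access to distance estimates, and proved lower bounds for algorithms that query distances. We know of no earlier $O(n^{2-c})$ bound above the threshold, even for trees of constant depth.

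Below the threshold, Mossel \cite{Mossel} and Daskalakis, Mossel, and Roch \cite{DMR} showed that estimating ancestral sequences reduces $\ell$ to $O(\log n)$. Mihaescu, Hill, and Rao \cite{MHR} lowered the time of this approach from $O(n^{10})$ to $O(n^3)$. The work closest to ours is that of Brown and Truszkowski \cite{BT}. They use locality-sensitive hashing to obtain $O(n^{1+a(g)}\log^2n)$ time below the threshold, where $a(g)<1$ increases with $g$. Their exponent is smaller than ours when edges are short; ours does not depend on $g$. For general trees, these $O(\log n)$ results assume discretized edge lengths (see \cite{RS}). Above the threshold, polynomial lower bounds on $\ell$ appear in \cite{Mossel,MRS}.

We borrow several ideas. Growing a disjoint forest with an ancestral estimate in each direction comes from \cite{DMR,MHR}, and finding nearby ancestors by a fast similarity search comes from \cite{BT}. Linear ancestral estimates are studied in \cite{EKPS,PR,Roch}. Our search routine adapts the method of G.~Valiant \cite{GV} and Karppa, Kaski, and Kohonen \cite{KKK}. The main new step is to build an arbitrary tree, on either side of the threshold, in $O(\log n)$ rounds of batch search, while ensuring that few ancestral estimates are weak and hence expensive to compare.

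Section~\ref{sec:model} sets up the model and the estimation tools. Section~\ref{sec:alg} describes and analyzes \FL. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:further} lists what remains open.

\section{Model and techniques}\label{sec:model}

\subsection{A model of sequence evolution}

Fix $m\ge2$ and $0<f\le g<1-1/m$, and let $\alpha=m/(m-1)$. An evolutionary tree is a rooted binary tree with $n$ leaves and a mutation probability $p_e\in[f,g]$ on each edge. At each of $\ell$ independent sites, the root receives a uniformly random symbol. Across an edge $e$ the symbol changes with probability $p_e$, to a uniformly random different symbol. An arbitrary root sequence reduces to this case by permuting the alphabet at random at each site.

The \emph{closeness} $\sigma(u,v)$ of two vertices is the product of $1-\alpha p_e$ over the path between them. Their \emph{distance} is $\Delta(u,v)=-\ln\sigma(u,v)$. Let $T$ be the unrooted tree obtained by merging the two edges at the root. With $t_0=-\ln(1-\alpha f)$ and $t_1=-\ln\theta$, the edges of $T$ have lengths in $[t_0,t_1]$, except that the merged edge may have length up to $2t_1$.

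Fix a real function on the alphabet with mean $0$ and variance $1$, and let $x_v$ be its value at the symbol of $v$. The process is reversible, so it may be generated from any vertex, and
\[
\E[x_v\mid\text{symbol of }u]=\sigma(u,v)x_u,\qquad \E[x_ux_v]=\sigma(u,v).
\]
Deleting an edge of $T$ leaves two \emph{clades}, each rooted at its endpoint of that edge. The \emph{depth} of $T$ is the maximum, over clades, of the number of edges from the root of the clade to its nearest leaf.

\subsection{Problem formulation}

The input is the $n\times\ell$ array of symbols at the leaves, and the output is the leaf-labeled tree $T$. The parameters $m,f,g$ are known constants, and arithmetic operations have unit cost. We assume that $n$ is large. The letters $C$ and $c$ denote positive constants that may depend on $m,f,g$ and $\gamma$. \emph{With high probability} means with probability at least $1-n^{-4}$.

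\subsection{Linear estimators and their quality}

For a set $S$ of leaves and a vertex $u$, the \emph{quality} of $S$ at $u$ is
\[
Q_S(u)=\max_Y\frac{(\E[Yx_u])^2}{\E[Y^2]},
\]
where $Y$ ranges over linear combinations of the $x_j$ with $j\in S$. The \emph{optimal estimator} is the maximizer with $\E[Yx_u]=1$.

It is computed from the leaves upward. If $u\in S$, it is $x_u$. Moving $u$ away from all of $S$ along a path of closeness $\sigma$ divides the estimator by $\sigma$ and multiplies the quality by $\sigma^2$. Finally, suppose that the parts of $S$ in the different directions from $u$ have qualities $q_i$ and optimal estimators $Y_i$ at $u$. A sum of estimators from these parts whose covariances $w_i$ with $x_u$ add up to $1$ has second moment at least $1+\sum_iw_i^2(1/q_i-1)$. Minimizing over the $w_i$ gives
\begin{equation}\label{eq:rec}
Y=\frac{\sum_i\kappa_iY_i}{\sum_i\kappa_i},\qquad
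\frac1{Q_S(u)}=1+\frac1{\sum_i\kappa_i},\qquad\text{where }\kappa_i=\frac{q_i}{1-q_i}.
\end{equation}

In particular, optimal estimators have nonnegative coefficients. For any $Y$ with nonnegative coefficients, the triangle inequality $\sigma(j,v)\ge\sigma(j,u)\sigma(u,v)$ gives $\E[Yx_v]\ge\sigma(u,v)\E[Yx_u]$. Hence
\begin{equation}\label{eq:mono}
Q_{S'}(v)\ge\sigma(u,v)^2\,Q_S(u)\qquad\text{whenever }S'\supseteq S.
\end{equation}
The quality of a clade is the quality of its leaves at its root.

\begin{lemma}\label{lm:F}
Every clade with at most $s$ leaves has quality at least $1/F(s)$, where $F$ is any one of the following:
\begin{enumerate}
\item $F(s)=\theta^{-2}s^{\beta/2}(1+\log_2s)$;
\item $F(s)=2/(2\theta^2-1)$, if $2\theta^2>1$;
\item $F(s)=\theta^{-2d-2}$, if $T$ has depth at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that no edge is longer than $t_1$. We prove the bounds with $F_0=\theta^2F$ in place of $F$. For the third bound, use the nearest leaf. For the other two, use induction on the clade. If its two child clades have qualities $q_1$ and $q_2$, then by \eqref{eq:rec} its own quality $q$ satisfies $1/q\le1+1/(\theta^2(q_1+q_2))$. Since $1/F_0$ is convex and nonincreasing,
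\[
1/q\le1+F_0(s/2)/(2\theta^2)\le F_0(s).
\]
Now lengthen one edge by at most $t_1$ and keep the same estimator. Its covariance with the root is multiplied by at least $\theta$, and its second moment does not increase.
\end{proof}

\subsection{Forests and measured distances}\label{ss:forest}

Let $R=7t_1+1$ and $\epsilon=c_0/\log n$, for a small constant $c_0$. The algorithm maintains a partition of the leaves into \emph{components}. A component $X$ spans a subtree $T_X$ of $T$. Its \emph{nodes} are its leaves and the vertices of degree three in $T_X$. Its \emph{segments} are the paths of $T_X$ between adjacent nodes. A component with one leaf $u$ is regarded as having one segment $uu$ of length $0$. An \emph{exit} of $X$ is an edge of $T$ with exactly one endpoint in $T_X$.

For each component the algorithm stores a tree of nodes and segments, with a length for each segment. The forest is \emph{valid} if the following hold:
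\begin{itemize}
\item the subtrees $T_X$ are vertex-disjoint and the stored trees are correct;
\item every segment has length at most $R$, and its stored length is in error by at most $2\epsilon$.
\end{itemize}

For a segment $uu'$, the \emph{side} $(u|u')$ is the part of $T_X$ that remains attached to $u$ when the segment is deleted. It is rooted at $u$, and its quality is that of its leaves at $u$. A side that has no exit on it is a clade of $T$. Running \eqref{eq:rec} with the stored lengths gives each side an estimator $Y$ and an estimated quality $\hq$. All these estimators can be evaluated at one site in $O(n)$ total time.

\begin{lemma}\label{lm:est}
In a valid forest, let a side have root $u$, quality $q$, estimator $Y$, and estimated quality $\hq$.
\begin{enumerate}
\item $\frac12\le\E[Yx_u]\le2$, \ $\frac q2\le\hq\le2q$, \ and $\E[Y^2]\le2/\hq$.
\item $\sqrt{\hq}\,Y$ is subgaussian with norm $O(1)$.
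\item $\E[Yx_p]\le(2\sigma(u,p)+n^{-10})/\hq$ for every vertex $p$ of $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \S\ref{app:est}.
\end{proof}

The \emph{estimators at a node} $v$ are defined as follows. If $v$ is a leaf, there is one, namely $x_v$, and we put $q_v=1$. Otherwise they are the estimators of the three sides $(u|v)$, and $q_v$ is the least of the three estimated qualities. The next lemma measures the distance between two nodes without knowing which direction leads from one to the other. Its cost depends only on the two nodes involved.

\begin{lemma}\label{lm:measure}
Fix a valid forest and sites independent of it. After spending $O(\epsilon^{-2}q_v^{-2}\log n)$ sites and time on each node $v$, we can \emph{measure} any pair of distinct nodes $u,v$ with $O(\epsilon^{-2}(q_uq_v)^{-1}\log n)$ sites and time, given the values of the estimators. With high probability, for all pairs the result satisfies
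\[
|\hD(u,v)-\Delta(u,v)|\le\epsilon\qquad\text{whenever }\min\{\hD(u,v),\Delta(u,v)\}\le8R.
\]
\end{lemma}

\begin{proof}
Let $Y_i$ be the estimators at $u$, and let $\mu_i=\E[Y_ix_u]\in[e^{-R}/2,2]$. Define $Y'_j$ and $\mu'_j$ likewise at $v$. At a leaf, $\mu_1=1$. At an internal node, $\E[Y_iY_k]=\mu_i\mu_k$ for $i\ne k$, so $\mu_1^2=\E[Y_1Y_2]\E[Y_1Y_3]/\E[Y_2Y_3]$, and similarly for $\mu_2$ and $\mu_3$. We claim that
\begin{equation}\label{eq:min}
\sigma(u,v)=\min_{i,j}\frac{\E[Y_iY_j']}{\mu_i\mu_j'}.
\end{equation}
All coefficients are nonnegative, and $\sigma(a,b)\ge\sigma(a,u)\sigma(u,v)\sigma(v,b)$ for all leaves $a,b$. So every ratio is at least $\sigma(u,v)$. Equality holds when $Y_i$ and $Y'_j$ both come from directions that lead away from the path between $u$ and $v$.

By Lemma~\ref{lm:est}(2) and Bernstein's inequality \cite{Ver}, the average of $Y_iY'_j$ over $k$ sites errs by more than $\eta\le1$ with probability at most $2\exp(-ck\eta^2q_uq_v)$. The same holds for two estimators at one node. Take $\eta$ to be a small constant times $\epsilon$, and substitute the averages into \eqref{eq:min}. This estimates $\sigma(u,v)$ within $O(\eta)$, which suffices for distances up to $8R$.
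\end{proof}

\subsection{Basis of a batch search}

Each vertex of $T$ has $O(1)$ vertices within distance $8R$, so only $O(n)$ pairs of nodes are close. Among nodes with good estimators, these pairs can be found without trying all pairs.

\begin{lemma}\label{lm:search}
For every $\gamma>0$ there are constants $C_0,y_0>0$ with the following property. Fix a valid forest and $q_0\in[n^{-y_0},1]$. From the values of the estimators at $O(q_0^{-C_0}\log n)$ sites independent of the forest, we can compute a list of $O(n^{5/4})$ pairs of nodes in $O(n^{2\omega/3+\gamma})$ time. With high probability, the list contains every pair $u,v$ in different components with $q_u,q_v\ge q_0$ and $\Delta(u,v)\le8R$.
\end{lemma}
\begin{proof}
See \S\ref{app:search}.
\end{proof}

\section{Fast-Link}\label{sec:alg}

\subsection{The description of Fast-Link}

\FL\ is given in Figure~\ref{fig:alg}. It takes a function $F$ from Lemma~\ref{lm:F} and a cutoff $q_0$, both chosen in \S\ref{ss:main}. In each round, every component looks for its nearest neighbor, and a well separated set of the resulting links is added to the forest. A link may pass vertices at which parts of $T$ not yet reconstructed are attached. Those parts are linked to it in later rounds, so no step is ever undone.

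\begin{figure}[t]
\hrule\smallskip
\textbf{Algorithm} \FL. Start with one component for each leaf. While the number $N$ of components exceeds one, perform the following round.
\begin{enumerate}
\item[L1] Set $s=\min\{n,8n/N\}$ and $q=1/F(s)$. Evaluate all side estimators on a block of unused sites.
\item[L2] Measure every segment, every pair listed by Lemma~\ref{lm:search}, and every pair of nodes $u,v$ with $q_u<q_0$. Call a measured pair \emph{near} if its nodes lie in different components and $\hD\le7R$.
\item[L3] For all segments $e=uu'$ and $e'=vv'$ such that both ends of $e$ are near both ends of $e'$, compute
\[
\hD(e,e')=\tfrac12\bigl(\hD(u,v)+\hD(u',v')-\hD(u,u')-\hD(v,v')\bigr).
\]
\item[L4] Each component $X$ picks the pair $(e,e')$ with $e$ in $X$ and $\hD(e,e')$ least, if there is one. It \emph{proposes} this pair if $\hD(e,e')\le R-\frac12$ and one of the two sides $(u|u')$ of $e$ has $\hq\ge q/2$. The root $u$ of such a side is the \emph{anchor} of the proposal.
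\item[L5] Greedily accept a maximal set of proposals in which no two anchors are near.
\item[L6] For each accepted proposal, subdivide $e$ by a new node $p$ and $e'$ by a new node $p'$, and add the segment $pp'$ with length $\hD(e,e')$. If $e=uu$, take $p=u$, and likewise for $e'$. Give $up$ the length $\frac12(\hD(u,u')+\hD(u,v)-\hD(u',v))$, and treat the other three pieces symmetrically.
\end{enumerate}
Output the tree of the last component. Break all ties by a fixed rule based on leaf labels.
\smallskip\hrule
\caption{The \FL\ algorithm.}\label{fig:alg}
\end{figure}

Let $\Lambda=4e^{4R}$. We shall show that the following conditions hold at the start of each round, with that round's value of $q$.
\begin{itemize}
\item $\mathcal A$: The forest is valid.
\item $\mathcal B$: $Q_X(p)\ge q/\Lambda$ for every component $X$ and every vertex $p$ of $T_X$.
\item $\mathcal C$: Every side has quality at least $q/\Lambda^2$.
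\end{itemize}
By $\mathcal C$ and Lemma~\ref{lm:est}(1), every node has $q_v\ge1/(2\Lambda^2F(s))$. So it is enough for each block to have
\begin{equation}\label{eq:block}
k=C\bigl(\epsilon^{-2}F(n)^2+q_0^{-C_0}\bigr)\log n
\end{equation}
sites. A round is \emph{accurate} if the conclusions of Lemmas~\ref{lm:measure} and~\ref{lm:search} hold in it. In an accurate round, every pair in different components at distance at most $7R-\epsilon$ is near. Every near pair is measured within $\epsilon$, and each node is in $O(1)$ near pairs.

\subsection{The running time of a round}

This subsection concerns an accurate round that starts with $N\ge2$ components and satisfies $\mathcal A$ and $\mathcal C$. A vertex of $T$ is \emph{free} if it lies in no $T_X$.

\begin{lemma}\label{lm:contract}
There are at most $N$ free vertices and at most $4N$ exits in total. At least $N/2$ components have at most two exits.
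\end{lemma}

\begin{proof}
Contract each $T_X$ to one vertex, whose degree is the number of exits of $X$. Free vertices have degree three. A tree has more vertices of degree one than of degree at least three. So the components with one exit outnumber the free vertices and the components with three or more exits together. The contracted tree has fewer than $2N$ edges.
\end{proof}

\begin{lemma}\label{lm:weak}
For $1\le t\le s$, only $O(n/t)$ nodes $u$ have $q_u<e^{-4R}/(2F(t))$.
\end{lemma}

\begin{proof}
Call a side \emph{heavy} if it has an exit on it or has more than $t$ leaves. Any other side is a clade of quality at least $1/F(t)$. Call a node $w$ \emph{central} if it has three sides $(y|w)$ and all are heavy. By induction from the leaves, a heavy side with $j$ central nodes contains $j+1$ disjoint heavy sides. So by Lemma~\ref{lm:contract} there are at most $n/t+4N=O(n/t)$ central nodes.

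Let $u$ be as in the statement. Some side $(v|u)$ has quality below $e^{-4R}/F(t)$. By \eqref{eq:mono}, every side that lies within it and is rooted at most two segments from $v$ is heavy, and none of these roots is a leaf. Let $w$ and $w'$ be the neighbors of $v$ other than $u$. The two sides below $w$ are heavy, and $(v|w)$ contains the heavy side $(w'|v)$. So $w$ is central. Each central node is within two segments of $O(1)$ nodes.
\end{proof}

\begin{lemma}\label{lm:time}
Assume $y_0\le1/50$.
\begin{enumerate}
\item If no node has $q_u<q_0$, the round takes $O(n^{2\omega/3+\gamma}+nk)$ time.
\item Suppose that $\beta>0$, that $F$ is the first function of Lemma~\ref{lm:F}, and that $q_0=n^{-y}$ for a constant $y\in(0,y_0]$. Then the round takes $O(n^{2\omega/3+\gamma}+nk)+\tO(n^{2-c}+n^{1+\beta})$ time for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Line L1, the work on single nodes in Lemma~\ref{lm:measure}, and the measurement of the segments take $O(nk)$ time. Measuring the listed pairs takes $\tO(n^{5/4}q_0^{-2})=O(n^{4/3})$ time, and $4/3\le2\omega/3$. Lines L3 through L6 take $O(n)$ time. This proves Statement~1.

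The remaining measurements take $\tO(WV)$ time, where
\[
W=\sum_{u:\,q_u<q_0}\frac1{q_u},\qquad V=\sum_v\frac1{q_v}.
\]
Let $b=\beta/2$, and let $t\le s$ range over powers of two. By Lemma~\ref{lm:weak} and $\mathcal C$, we may group the nodes so that, apart from those with $1/q_u=O(1)$, group $t$ has $O(n/t)$ nodes, each with $1/q_u=O(F(2t))$. Group $t$ contributes $\tO(nt^{b-1})$ to $V$, so $V=\tO(n+n^b)$. Only groups with $t\ge n^{y/(2b)}$ contribute to $W$, so $W=\tO(n^{1-c}+n^b)$ for some $c>0$. Hence $WV=\tO(n^{2-c}+n^{1+b}+n^{2b})$.
\end{proof}

\subsection{Technical lemmas for bounding the number of rounds}

Lemmas~\ref{lm:link} through~\ref{lm:progress} concern an accurate round that starts with $N\ge2$ components and satisfies $\mathcal A$, $\mathcal B$, and $\mathcal C$. For segments $e,e'$ in different components, the \emph{link} is the shortest path of $T$ between them, and $\Delta(e,e')$ is its length. The formula at line L3 is exact for true distances. Thus $\hD(e,e')$ errs by at most $2\epsilon$ whenever it is computed. It is computed whenever $\Delta(e,e')\le R$, since the ends of $e$ and $e'$ are then within distance $3R$.

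\begin{lemma}\label{lm:link}
The link of a proposal has length at most $R$, and all its interior vertices are free.
\end{lemma}

\begin{proof}
The length is at most $R-\frac12+2\epsilon\le R$. Let $X$ propose $(e,e')$, and suppose that an interior vertex of the link lies on a segment $e''$. If $e''$ is in $X$, consider the pair $(e'',e')$; otherwise consider $(e,e'')$. The link of this pair is shorter by at least $t_0>4\epsilon$. This contradicts the choice at line L4.
\end{proof}

\begin{lemma}\label{lm:inv}
Conditions $\mathcal A$, $\mathcal B$, and $\mathcal C$ hold at the start of the next round.
\end{lemma}

\begin{proof}
\emph{Condition $\mathcal A$.} Let $X$ propose $(e,e')$ with $e'$ in $Z$, and let the link have ends $p$ on $e$ and $p'$ on $e'$. By Lemma~\ref{lm:link}, the link leaves $T_X$ at $p$ through an exit. So $p$ is an interior vertex of $e$, unless $X$ is the single leaf $p$. The same holds for $p'$. The segments $e,e'$ and the link lie within distance $3R$ of the anchor. Accepted anchors are more than $6R$ apart, so these sets are disjoint for different accepted proposals.

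It follows that the old subtrees and the accepted links form vertex-disjoint subtrees of $T$, with the topologies built at line L6. Each new segment is a link or part of an old segment, so its length is at most $R$. Its stored length comes from at most four measurements of this round, each with coefficient $\pm\frac12$. The error is therefore at most $2\epsilon$.

\emph{Condition $\mathcal B$.} The value of $q$ never increases from one round to the next, and adding leaves never lowers a quality. So only the vertices of an accepted link need checking. They lie within distance $2R$ of the anchor, whose side has quality at least $q/4$. By \eqref{eq:mono}, the new component has quality at least $e^{-4R}q/4=q/\Lambda$ at each of them.

\emph{Condition $\mathcal C$.} A side rooted at an old internal node contains an old side with the same root, and a side rooted at a leaf has quality $1$. A side rooted at a new node $p$ contains all of $X$ or all of $Z$. By $\mathcal B$ for the old forest and \eqref{eq:mono}, its quality is at least $e^{-2R}q/\Lambda\ge q/\Lambda^2$. The same holds at $p'$.
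\end{proof}

\begin{lemma}\label{lm:progress}
The round reduces the number of components by at least $cN$.
\end{lemma}

\begin{proof}
Call a component \emph{isolated} if no other component lies within six edges of it. Beyond an exit of an isolated component there are $1+2+4$ free vertices within three edges. These sets are disjoint for different isolated components, so by Lemma~\ref{lm:contract} at most $N/7$ components are isolated. At most $N/8$ components have more than $s$ leaves. Hence at least $(\frac12-\frac17-\frac18)N>N/5$ components are not isolated, have at most $s$ leaves, and have at most two exits.

Let $X$ be such a component. Some other component is within distance $7t_1=R-1$ of it. So the pair $(e,e')$ picked by $X$ has $\hD(e,e')\le R-\frac12$. If $X$ is a single leaf, its side has $\hq=1$. Otherwise, by the argument of Lemma~\ref{lm:link}, the link uses an exit in the interior of $e$. Since $X$ has at most one other exit, one of the two sides of $e$ has none. That side is a clade with at most $s$ leaves, so its quality is at least $q$ and $\hq\ge q/2$. In both cases $X$ makes a proposal.

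Each anchor is near $O(1)$ other anchors, so a constant fraction of the proposals is accepted. Each accepted link reduces the number of components by one.
\end{proof}

\subsection{The sample size and total time of Fast-Link}\label{ss:main}

\begin{theorem}\label{tm:main}
Fix $m$, $f$, $g$, and $\gamma>0$. In each of the following settings, with probability at least $1-1/n$, \FL\ outputs $T$ within the stated time.
\begin{enumerate}
\item For every tree, it uses $\ell=\tO(n^\beta)$ sites and $O(n^{2-c})+\tO(n^{1+\beta})$ time, for some $c=c(m,f,g)>0$.
\item If $2\theta^2>1$, then for every tree it uses $\ell=O(\log^4n)$ sites and $O(n^{2\omega/3+\gamma})$ time. If all edge lengths are also multiples of a known constant, $\ell=O(\log n)$ suffices.
\item Given a bound $d=o(\log n)$ on the depth of $T$, it uses $\ell=O(\theta^{-Cd}\log^4n)$ sites and $O(n^{2\omega/3+\gamma})$ time.
\end{enumerate}
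\end{theorem}

\begin{proof}
Conditions $\mathcal A$, $\mathcal B$, and $\mathcal C$ hold initially. Each round uses sites independent of the current forest, so it is accurate with probability at least $1-2n^{-4}$. By Lemmas~\ref{lm:inv} and~\ref{lm:progress}, with probability at least $1-1/n$ the algorithm stops after $O(\log n)$ accurate rounds. The last forest is valid, so the output is $T$. The number of sites is $O(k\log n)$, with $k$ as in \eqref{eq:block}.

For Statement $i$, use the $i$th function of Lemma~\ref{lm:F}. In Statements 2 and 3, and in Statement 1 when $\beta=0$, we have $F(n)=n^{o(1)}$. Take $q_0=1/(2\Lambda^2F(n))$. Then no node has $q_u<q_0$, and Lemma~\ref{lm:time}(1) applies; we use it with $\gamma/2$ to absorb the number of rounds. In Statement 1 with $\beta>0$, take $q_0=n^{-y}$ with $y=\min\{y_0,\beta/C_0\}$. Then $k=\tO(n^\beta)$, and Lemma~\ref{lm:time}(2) applies with $\gamma=0.01$.

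It remains to treat discretized lengths. Take $\epsilon$ to be a small constant, and round each measured distance to the nearest allowed value. In an accurate round all distances that are used, and hence all stored lengths, are then exact. So Lemma~\ref{lm:est} holds without the requirement $\epsilon=O(1/\log n)$. The near pairs are exactly the pairs in different components at distance at most $7R$. Therefore accurate rounds produce a sequence of forests that depends only on $T$ and its edge lengths. Apply Lemmas~\ref{lm:measure} and~\ref{lm:search} to this fixed sequence and take a union bound. One block of $O(\log n)$ sites then serves for all rounds.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $m=2$ and $x_v\in\{-1,1\}$. Both bounds use the fact that one leaf has little effect on the estimate of a distant ancestor.

\begin{lemma}\label{lm:incr}
Suppose that the path from a vertex $z$ to a leaf $j$ ends with $h\ge1$ edges of closeness $\theta$. Whatever other leaves have been observed, observing $x_j$ changes the posterior mean of $x_z$ by at most $C\theta^h$.
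\end{lemma}

\begin{proof}
Root the tree at $z$. Write the posterior mean of a vertex, given the observed leaves below it, as $\tanh\phi$. Then $\phi$ is the sum over its children of $\operatorname{artanh}(\sigma\tanh\phi')$, where $\sigma$ is the closeness of the edge and $\phi'$ is the child's value. This function of $\phi'$ is $\sigma$-Lipschitz. Observing $x_j$ changes the value at its parent by $\operatorname{artanh}\theta$, and hence the value at $z$ by at most $\theta^{h-1}\operatorname{artanh}\theta$.
\end{proof}

\subsection{The number of symbols that must be read}

\begin{theorem}\label{tm:read}
Let $m=2$, $\beta>0$, and $n=2^{h+2}$. Consider a randomized algorithm that reads symbols adaptively from sequences of any length and recovers every $n$-leaf tree with probability at least $2/3$. On some tree it reads $\Omega(n^{1+\beta})$ symbols in expectation. In particular, it needs $\ell=\Omega(n^\beta)$.
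\end{theorem}

\begin{proof}
Let $T_1$ be the complete binary tree with closeness $\theta$ on all edges, and let $z_1,\dots,z_4$ be the grandchildren of its root. Obtain $T_2$ by exchanging the subtrees at $z_2$ and $z_3$. Let $P_1$ and $P_2$ be the laws of one site, and let $P_0$ be the law under which the four subtrees are independent. For $a=1,2$, the density of $P_a$ with respect to $P_0$ is
\[
1+\sum_{i<j}\sigma_a(z_i,z_j)x_{z_i}x_{z_j}+\theta^4x_{z_1}x_{z_2}x_{z_3}x_{z_4}.
\]
It is bounded below by a positive constant, since every pattern on $z_1,\dots,z_4$ has positive probability.

First consider a decision tree that reads $K\le n$ symbols of a single site, where $K$ may be random. Let $M_i$ be the posterior mean of $x_{z_i}$ under $P_0$ when it stops. The density $L_a\ge c$ of its transcript is obtained by replacing each $x_{z_i}$ above by $M_i$. So the Kullback-Leibler divergence between the transcripts under $P_1$ and $P_2$ is at most
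\[
\E_0\Bigl[\frac{(L_1-L_2)^2}{L_2}\Bigr]\le C\sum_{i<j}\E_0[M_i^2M_j^2]\le C\sum_i\E_0[M_i^4].
\]
Under $P_0$, each $M_i$ is the final value of a martingale that starts at $0$ and makes at most $K$ steps. By Lemma~\ref{lm:incr} each step is at most $C\theta^h$. Burkholder's inequality \cite{Burk} gives
\begin{equation}\label{eq:onesite}
\E_0[M_i^4]\le C\theta^{4h}\E_0[K^2]\le C\theta^{4h}n\,\E_0[K]\le C\theta^{4h}n\,\E_1[K].
\end{equation}

Now consider the whole algorithm, and regard its coins as part of the transcript. The log-likelihood ratio of the transcript is a sum over sites, and each term depends only on the symbols read at that site. Condition on the coins and on all symbols at all sites but one. The algorithm becomes a decision tree on the remaining site, and the conditional expectation of that site's term under $T_1$ is the divergence bounded above. Summing \eqref{eq:onesite} over the sites, the total divergence is at most $C\theta^{4h}n$ times the expected number of symbols read under $T_1$.

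The algorithm distinguishes $T_1$ from $T_2$, so the total divergence is at least a positive constant. Finally, $\theta^{4h}=(n/4)^{-2-\beta}$.
\end{proof}

\subsection{A reduction from the light bulb problem}

An instance of the \emph{light bulb problem} consists of vectors $a_1,\dots,a_N,b_1,\dots,b_N\in\{-1,1\}^\ell$. They are uniform and independent, except that for one unknown pair $(I,J)$ each coordinate of $a_I$ has correlation $\rho$ with the same coordinate of $b_J$. The task is to find $(I,J)$.

\begin{theorem}\label{tm:bulb}
Let $m=2$ and $1-2f\ge\sqrt\theta$. Suppose that trees of depth $O(\log\log n)$ can be recovered with probability $2/3$ from $\ell(n)\le n^{O(1)}$ sites in time $t(n)$. Let $\rho=\theta$, or, if $\beta>0$, let $\rho$ be any constant in $(0,\theta]$. Then for some $n=\tO(N)$, the light bulb problem with correlation $\rho$ and dimension $\ell(n)$ can be solved with probability $2/3-o(1)$ in time $t(n)+O(n\ell(n))$.
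\end{theorem}

\begin{proof}
\emph{The tree.} All edges have closeness $\theta$ unless stated otherwise. A \emph{gadget} has a center $z$, joined by two edges of closeness $\sqrt\theta$ to the roots of two complete binary trees of depth $h$. The $2^{h+1}$ tips of these trees form its \emph{boundary}. Choose one tip in each half as a left and a right port.

Form a chain of $N$ gadgets by joining each right port to the next left port with a path of $L=\lceil C\log N\rceil$ edges. Attach a new leaf to every vertex of these paths, including their ends. Take two such chains, and join the center of gadget $I$ in the first to the center of gadget $J$ in the second. One of the other centers serves as the root, and the rest are suppressed.

The result is an evolutionary tree with $n=O(N(2^h+L))$ leaves and depth $O(h+1)$. Its set of leaves does not depend on $(I,J)$, and its topology reveals $(I,J)$. It therefore suffices to generate its sequences from the light bulb instance, up to $o(1)$ in total variation, without knowing $(I,J)$.

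\emph{Reduction to the boundaries.} Given the symbols on all boundaries, the symbols on the connecting paths and their leaves have a law that does not depend on $(I,J)$. This law can be sampled in linear time. Let $\pi$ be the law of the boundary $w$ of one gadget at one site, and let $M(w)=\E[x_z\mid w]$. Each connecting path has closeness $\theta^L$. So up to a total variation of $2N\ell\theta^L=o(1)$ over all sites, the boundaries are independent with law $\pi$, except that the two joined gadgets have the joint law
\begin{equation}\label{eq:pair}
\pi(w)\pi(w')\bigl(1+\theta M(w)M(w')\bigr).
\end{equation}
We generate each boundary at each site from the corresponding coordinate $\xi$ of that gadget's own vector.

\emph{Case 1: $\rho=\theta$.} Take $h=0$, set $x_z=\xi$, and run the process from $z$. This gives exactly the required law.

\emph{Case 2: $\beta>0$.} Let $\bar M(w)=\sqrt{\theta/\rho}\,M(w)$ if this number lies in $[-1,1]$, and let $\bar M(w)=0$ otherwise. Draw $w$ from $\pi$, keep it with probability $(1+\xi\bar M(w))/2$, and negate it otherwise. Since $\pi$ is symmetric and $\bar M$ is odd, the result has law $\pi(w)(1+\xi\bar M(w))$ given $\xi$.

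Thus the gadgets outside the planted pair are independent with law $\pi$. The planted pair has law $\pi(w)\pi(w')(1+\rho\bar M(w)\bar M(w'))$, which agrees with \eqref{eq:pair} unless $|M(w)|$ or $|M(w')|$ exceeds $\sqrt{\rho/\theta}$. Reveal the $2^{h+1}$ tips one at a time. By Lemma~\ref{lm:incr} and Azuma's inequality, that event has probability at most $4\exp(-c\rho(2\theta^2)^{-h})$ under $\pi\otimes\pi$. Since $2\theta^2<1$, this is $o(1/\ell)$ for some $h=O(\log\log N)$.
\end{proof}

\section{Further research}\label{sec:further}

For two states, Theorems~\ref{tm:main} and~\ref{tm:read} determine the time complexity up to logarithmic factors when $\beta\ge1$. They leave a gap for deep trees with $0<\beta<1$. Our lower bounds suggest the exponent $\max\{1+\beta,2\omega/3\}$ there, but we prove only $\max\{1+\beta,2-c\}$. The lower bounds are proved only for $m=2$. For large alphabets, nonlinear ancestral estimates work beyond the Kesten-Stigum threshold \cite{MRS}, so the answer may be different.

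It would also be useful to reduce our $O(\log^4n)$ sites to $O(\log n)$ without discretization and without losing time. Finally, \FL\ has large constants and relies on fast matrix multiplication. Its linking rounds can be combined with any routine that lists the close pairs, and their practical performance remains to be tested.

\appendix
\section{Proofs of technical lemmas}

\subsection{Proof of Lemma~\ref{lm:est}}\label{app:est}

Let $\hat\sigma$ denote closeness computed from the stored lengths. Every point of the side has a leaf below it within $\log_2n+1$ segments. So there is a constant $J_0$ such that both $\sigma^2$ and $\hat\sigma^2$ to that leaf are at least $n^{-J_0}$. In particular $q,\hq\ge n^{-J_0}$.

Let $J=3J_0+20$. A path of more than $D=\lceil2J\ln n/t_0\rceil$ segments has $\sigma,\hat\sigma\le n^{-J}$. On shorter paths, $\sigma/\hat\sigma$ lies between $e^{-2\epsilon D}$ and $e^{2\epsilon D}$. If $c_0$ is small, then for all pairs of nodes in the component,
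\begin{equation}\label{eq:cmp}
\sigma\le1.1\,\hat\sigma+n^{-J},\qquad\hat\sigma\le1.1\,\sigma+n^{-J}.
\end{equation}

Write $Y=\sum_jw_jx_j$ with $w_j\ge0$. The vector $w$ minimizes $\sum_{j,l}w_jw_l\hat\sigma(j,l)$ subject to $\sum_jw_j\hat\sigma(u,j)=1$, and the minimum is $1/\hq$. The condition for optimality is
\begin{equation}\label{eq:opt}
\sum_lw_l\,\hat\sigma(j,l)=\hat\sigma(u,j)/\hq\qquad\text{for every leaf $j$ of the side.}
\end{equation}
Hence $w_j\le1/\hq$ and $\sum_jw_j\le n^{J_0+1}$.

\emph{Statement 1.} By \eqref{eq:cmp} and the bound on $\sum_jw_j$, we have $1/1.2\le\E[Yx_u]\le1.2$ and $\E[Y^2]\le1.2/\hq$. Thus $q\ge\hq/1.2^3\ge\hq/2$. Exchanging the roles of $\sigma$ and $\hat\sigma$ gives $\hq\ge q/2$.

\emph{Statement 2.} Orient $T$ away from $u$. For an edge from $v$ to $v'$, let $\mu_{v'}$ be the sum of $w_j\sigma(v',j)$ over the leaves $j$ below $v'$. Then
\[
Y=\E[Yx_u]\,x_u+\sum_{vv'}\mu_{v'}\bigl(x_{v'}-\sigma(v,v')x_v\bigr).
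\]
In breadth-first order, the terms are martingale differences. The term for $vv'$ is bounded by $C\mu_{v'}$ and has second moment at least $(1-e^{-2t_0})\mu_{v'}^2$. So the squared bounds on all the terms add up to $O(\E[Y^2])=O(1/\hq)$, and Azuma's inequality applies.

\emph{Statement 3.} Let $p_0$ be the vertex of the side nearest to $p$. Then $\E[Yx_p]=\sigma(p,p_0)\E[Yx_{p_0}]$ and $\sigma(u,p)=\sigma(u,p_0)\sigma(p_0,p)$, so we may assume $p=p_0$. Choose a leaf $j$ of the side below $p$ with $\sigma(p,j)\ge n^{-J_0}$. By the triangle inequality, \eqref{eq:cmp}, and \eqref{eq:opt},
\[
\sigma(p,j)\,\E[Yx_p]\le\E[Yx_j]\le\frac{1.21\,\sigma(u,j)+3n^{J_0+1-J}}{\hq}.
\]
Divide by $\sigma(p,j)$ and use $\sigma(u,j)=\sigma(u,p)\sigma(p,j)$. \qed

\subsection{Proof of Lemma~\ref{lm:search}}\label{app:search}

Let $K$ be a large constant depending on $\gamma$, and let $C_1$ be a large constant depending on $K$. Put
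\[
\rho=(q_0/C_1)^2,\qquad\tau=\rho^K.
\]
We choose $y_0$ last, so $1/\tau$ is bounded by as small a power of $n$ as we wish. Only nodes with $q_v\ge q_0$ take part, and only pairs in different components are considered.

\emph{Step 1: bounded vectors.} For each node $v$, take one estimator $Y_v$ at $v$ and let $Z_v=\sqrt{q_0}\,Y_v$. It is subgaussian with norm $O(1)$. Let $pp'$ be the shortest path between the subtrees spanned by the components of $u$ and $v$. Then $\E[Y_uY_v]=\E[Y_ux_p]\,\sigma(p,p')\,\E[Y_vx_{p'}]$. By Lemma~\ref{lm:est} and the triangle inequality,
\begin{equation}\label{eq:sand}
c\,q_0\,\sigma(u,v)\le\E[Z_uZ_v]\le C\bigl(\sigma(u,v)+n^{-10}\bigr)/q_0.
\end{equation}

Clip each $Z_v$ to $[-H,H]$, where $H=C\sqrt{\log(1/\tau)}\ge1$. This changes $\E[Z_uZ_v]$ by at most $\tau/4$. Divide by $H$ and evaluate at $k'=\lceil C\tau^{-2}\log n\rceil$ sites, obtaining $z_v\in[-1,1]^{k'}$. By Hoeffding's inequality, with high probability every $c_{uv}=\langle z_u,z_v\rangle/k'$ is within $\tau/2$ of $\E[Z_uZ_v]/H^2$.

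Call a pair a \emph{target} if $c_{uv}\ge\rho$, and \emph{large} if $|c_{uv}|>\tau$. By \eqref{eq:sand} and the choice of $C_1$, every pair with $\Delta(u,v)\le8R$ is a target. Also by \eqref{eq:sand}, a large pair has $\sigma(u,v)\ge cq_0\tau$, so its nodes are $O(\log(1/\tau))$ edges apart in $T$. Each node is therefore in at most $\tau^{-O(1)}\le n^{1/4}$ large pairs. It remains to list the $O(n^{5/4})$ targets.

\emph{Step 2: amplification.} Let $r$ be the least integer with
\begin{equation}\label{eq:r}
(\tau/\rho)^{2r}\le n^{-1/3}\log^{-2}n,
\end{equation}
and let $D=\lceil C\tau^{-2r}\log n\rceil$. Since $\tau/\rho=\tau^{1-1/K}$, we have
\[
n^{1/3}\le D\le C\tau^{-2}(n^{1/3}\log^2n)^{K/(K-1)}\log n\le n^{1/3+\gamma/10}.
\]
Draw $D$ independent uniform $r$-tuples of sites. Let $\xi_v\in[-1,1]^D$ list the products of the entries of $z_v$ over these tuples. With high probability, every $h_{uv}=\langle\xi_u,\xi_v\rangle/D$ is within $\tau^r$ of $c_{uv}^r$. Then $h_{uv}^2\ge\rho^{2r}/4$ for targets, and $h_{uv}^2\le4\tau^{2r}$ for pairs that are not large.

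\emph{Step 3: one trial.} Assign each component at random to the left or to the right. Place each node in one of $G=\lceil n^{2/3}\rceil$ groups on its side, uniformly at random, and give it a random sign $s_v$. With high probability all groups have $O(n^{1/3})$ nodes. For a set $A$ of nodes let $\Phi_A=\sum_{u\in A}s_u\xi_u\xi_u^{\sf T}$. For sets $A$ on the left and $B$ on the right,
\[
S(A,B):=\sum_{u\in A,\,v\in B}s_us_vh_{uv}^2=\langle\Phi_A,\Phi_B\rangle/D^2.
\]
Number the nodes in binary. Let $A_i$ be the set of nodes in the group $A$ whose $i$th bit is $1$, and define $B_i$ likewise. Compute $S(A_i,B)$ and $S(A,B_i)$ for all $i$ and all pairs of groups. For each pair of groups, read off the bits of two node numbers by testing whether these sums exceed $\rho^{2r}/8$ in absolute value. Output the resulting pair if it is a target.

Fix a target $(u,v)$. With probability $1/2$ its nodes are on opposite sides, say in the groups $A$ and $B$. The expected number of other large pairs in $A\times B$ is $O(n^{5/4}/G^2+n^{1/4}/G)=o(1)$. Suppose that there are none. The products of signs belonging to different pairs are uncorrelated. So in each of the $O(\log n)$ sums, the pairs other than $(u,v)$ contribute an amount whose second moment is
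\[
O(n^{2/3}\tau^{4r})=O(\rho^{4r}/\log^4n),
\]
by \eqref{eq:r}. By Chebyshev's inequality, with probability $1-o(1)$ all these amounts are below $\rho^{2r}/10$ in absolute value. Then every bit is read correctly. Thus a trial finds $(u,v)$ with probability at least $1/3$, and $O(\log n)$ trials find all targets with high probability.

\emph{Time.} Forming the vectors $\xi_v$ takes $O(nDr)$ time, and $r=O(\log n)$. Each $\Phi_A$ is a product of matrices with dimensions $O(D)$, so these take $GD^{\omega+o(1)}$ time in all. For each bit, the sums for all pairs of groups form one product of a $G\times D^2$ matrix and a $D^2\times G$ matrix. This takes $D^{2\omega+o(1)}$ time. Checking the candidates takes $O(G^2k')$ time. Since $4/3\le(2+\omega)/3\le2\omega/3$, the total is $O(n^{2\omega/3+\gamma})$. Finally, $k'=O(q_0^{-4K}\log n)$, so we may take $C_0=4K$. \qed

\end{document}
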